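# High-Rank Matrix Completion in Polynomial Time through Co-Observed Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the completion of a $d\times N$ matrix whose columns lie in a union of $K$ unknown subspaces of dimension $r$. Such a matrix can have full rank. It is known that $r+1$ entries per column can determine it, but existing guarantees near this limit need super-polynomially many columns or come without an efficient algorithm. We give a polynomial-time procedure that labels every column correctly and recovers all missing entries to any precision. Each column needs only $r+1$ entries, once $r$ exceeds a constant. For random subspaces with $r\le d^{1-\alpha}$ and $K$ polynomial in $d$, the number of columns needed is $d^{1+O(1/r)}\,\mathrm{poly}(K,r,\log d)$. For $r\ge\log d$ this is linear in $d$, which is optimal. The procedure is built on products of entries observed in the same column. These also give consistent estimators of the subspaces from a constant number of entries per column.

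## 1 Introduction

Large incomplete data matrices are routinely filled in by assuming that a few factors drive all columns. This assumption is often too rigid. Customers, moving objects in a video and network measurements fall into groups, and each group has its own factors. The columns then lie in a union of subspaces. Recovering the missing entries without knowing the groups is called high-rank matrix completion, or subspace clustering with missing data.

If the groups were known, $r+1$ entries per column would be the natural requirement. Ignoring the groups gives a matrix of rank $\min(Kr,d)$, and low-rank completion then needs at least that many entries per column.

Eriksson et al. (2012) show that order $r\log^2d$ entries per column suffice. Their method searches for columns with large overlaps and needs super-polynomially many columns, of order $d^{\log d}$. Pimentel-Alarcón and Nowak (2016) show that generic subspaces are identifiable from $r+1$ suitably placed entries per column and $O(Krd)$ columns, but their argument gives no efficient algorithm. The guarantees for sparse subspace clustering (Charles et al., 2018; Tsakiris and Vidal, 2018) need most entries of each column. Ongie et al. (2021) complete the $\ell$-th tensor powers of the columns as a low-rank matrix, which takes about $rK^{1/\ell}$ entries per column. Even (2026) treats a different model, in which the groups differ in their means.

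This leaves open whether polynomial time and polynomially many columns suffice with about $r$ entries per column. We know of no such result even for random subspaces and $r\,\mathrm{polylog}(d)$ entries. We answer the question affirmatively, under deterministic conditions that hold in the fully random model of Soltanolkotabi and Candès (2012).

Our starting point is the imputation method of Cen and Lam (2024), which extends Xiong and Pelger (2023). They rebuild a covariance matrix from products of co-observed entries, obtain the loadings by PCA, and regress each incomplete observation on the loadings. No two observations need to have a large overlap, and this is what removes the obstacle in Eriksson et al. (2012). We use the idea twice. Pairs of entries reduce the dimension from $d$ to at most $Kr$. Tuples of constant length then give weighted covariance matrices, each of which sees only one subspace.

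Several ingredients have earlier sources. Dividing products by their expected frequency is used by Lounici (2014) and Cao et al. (2023); see also Zhang et al. (2026). For complete data, tensor powers are used to separate subspaces by Vidal et al. (2005) and Chandra et al. (2024). Splitting a space with a random matrix pencil goes back to Leurgans et al. (1993) and Murota et al. (2010). Our last stage uses the residual gradient of Balzano et al. (2010), with row constraints as in Chen and Wainwright (2015). What is new is the resulting guarantee. It rests on a row-wise error bound for each subspace, a sorting rule that never mislabels a column, and a curvature bound valid with only $r+1$ entries.

Section 2 fixes notation, and Section 3 gives two examples and the procedure. Section 4 contains the assumptions and results. The paper is theoretical, and its proofs are collected in the Appendix.

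## 2 Notations

We write $[d]=\{1,\dots,d\}$. For a matrix $A$, we write $A'$ for its transpose, $A^+$ for its pseudo-inverse and $A_\Omega$ for its rows in $\Omega$. The symbol $\sigma_{\min}(A)$ means $\min_{\|u\|=1}\|Au\|$.

**Norm notations**: $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|A\|_{2,\infty}$ is the largest Euclidean norm of a row.

**Tensor-related notations**: $x^{\otimes\ell}$ and $A^{\otimes\ell}$ are Kronecker powers. Tensors are identified with vectors when we take inner products and norms.

Constants written $C$ or $O(1)$ depend only on the integer $\ell$ of Section 4.1, unless stated otherwise. Running time counts real arithmetic operations, with eigendecompositions treated as exact operations of polynomial cost.

## 3 Two Motivating Examples and the Completion Procedure

### 3.1 Example: Ratings from many groups

Suppose users rate $d$ items and belong to $K=d$ groups, each described by $r$ factors. The rating matrix typically has rank $d$, so low-rank completion predicts nothing. Corollary 1 below shows that $r+1$ ratings per user can still suffice.

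### 3.2 Example: A covariance matrix with no information

Split $\mathbb R^d$ into $K=d/r$ orthogonal subspaces. Draw each column uniformly from the unit sphere of a uniformly chosen subspace. The covariance matrix is $I/d$ for every such splitting. PCA on pairwise products therefore cannot find the subspaces, and longer products are needed.

### 3.3 The model and the completion procedure

**The Model**: Let $K\ge2$. For $k\in[K]$, let $Q_k\in\mathbb R^{d\times r}$ be an orthonormal basis of a subspace $\mathcal U_k$. Put $A_k=\sqrt d\,Q_k$ and $P_k=Q_kQ_k'$, and let $\mathcal U_{k,\Omega}$ be the column space of $A_{k,\Omega}$. The $N$ columns are independent copies of
$$x=A_zg,$$
where the label $z\in[K]$ and the coefficient vector $g\in\mathbb R^r$ are unobserved. The law of $g$ may depend on $z$. Each column is observed on $m$ rows.

**The Completion Procedure**: Split the columns into three batches of size $n=\lfloor N/3\rfloor$. The first two estimate the subspaces, and the third refines them. All $N$ columns are then imputed.

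Whenever a step needs $s\le m$ entries of a column, we draw a random subset $\Omega$ of size $s$ from its observed rows. Define the tensor of co-observed products by
$$x^{[s]}_{i_1,\dots,i_s}=x_{i_1}\cdots x_{i_s}\,\frac{\mathbf 1\{i_1,\dots,i_s\in\Omega\}}{\mathbb P(i_1,\dots,i_s\in\Omega)}. \tag{3.1}$$
Under the sampling assumption of Section 4.1, $\mathbb E(x^{[s]}\mid x)=x^{\otimes s}$, and the denominator is known and at least $d^{-s}$.

The procedure is given $K$, $r$ and the parameters $\ell,\Lambda$ of Section 4.1. Its tuning constants $\tau,\eta,\delta$ are powers of $\Lambda$ fixed in the proofs.

### 3.4 Estimation of the subspaces

*Step 1.* Let $\widehat S$ be the average of $x^{[2]}/d$ over the first batch. Let $V$ contain its $D=\min(Kr,d)$ leading eigenvectors. Set to zero the rows of $V$ with norm above $\tau/\sqrt d$, and call the transpose of the result $L$.

*Step 2.* Put $y=Lx/\sqrt d$ and $\phi=y^{\otimes\ell}$. Estimate $\mathcal Y=\mathbb E(x\otimes y^{\otimes(2\ell+1)})$ by averaging $x^{[2\ell+2]}$ over the second batch and multiplying every mode except the first by $L/\sqrt d$. The matrices
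$$M_0=\mathbb E(\|y\|^2\phi\phi'),\qquad M_a=\mathbb E(\langle a,y\rangle^2\phi\phi'),\qquad C_f=\mathbb E(\langle f,\phi\rangle^2xy')$$
are linear functions of $\mathcal Y$. Hats denote their plug-in estimators.

*Step 3.* Put $\lambda_*=1/(16\Lambda^3)$. Let $\omega(t)$ equal $0$ for $t\le0$ and $t^{-1/2}$ for $t\ge\lambda_*$, and be linear in between. Put $\widehat W=\omega(\widehat M_0)$ and draw $a\sim\mathcal N(0,I_D)$.

Take the $q=K\binom{r+\ell-1}{\ell}$ leading eigenvectors $\widehat w$ of $\widehat W\widehat M_a\widehat W$. For each one, put $\widehat f=\widehat W\widehat w$. Form a candidate equal to $\sqrt d$ times the $r$ leading left singular vectors of $\widehat C_{\widehat f}$.

Go through the candidates, and discard any whose projection matrix is within $1/(6\ell\Lambda)$ of one already kept. Call the survivors $\widehat A_1,\dots,\widehat A_K$.

### 3.5 Refinement and imputation

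From now on $|\Omega|=r+1$. For a $d\times r$ matrix $A$ and $e>0$, define
$$\mathrm{res}(A,e)=\min_h\big(\|x_\Omega-A_\Omega h\|^2+e^2\|h\|^2\big)^{1/2}.$$

*Step 4.* Put $e=2\delta\sqrt{r+1}$. Place a column of the third batch in the set $\mathcal T_k$ if $k$ is the only index with $\mathrm{res}(\widehat A_k,e)\le3e$ and, in addition, $\sigma_{\min}(\widehat A_{k,\Omega})\ge\eta/4$.

*Step 5.* For each $k$, start from $A=\widehat A_k$ and iterate
$$A\leftarrow\mathrm{Proj}\Big(A-\frac{F(A)}{17r}\Big),\qquad F(A)=\widehat P_k(A-\widehat A_k)-\frac dn\sum_{t\in\mathcal T_k}\iota_t\big\{(x_{t,\Omega_t}-A_{\Omega_t}\widehat h_t)\widehat h_t'\big\}. \tag{3.2}$$
Here $\widehat P_k=\widehat A_k\widehat A_k'/d$ and $\widehat h_t=A_{\Omega_t}^+x_{t,\Omega_t}$. The map $\iota_t$ pads with zero rows outside $\Omega_t$, and $\mathrm{Proj}$ is the row-wise projection onto $\{A:\|A-\widehat A_k\|_{2,\infty}\le\delta\}$. Call the final iterate $\widetilde A_k$.

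*Step 6.* Let $e_0$ be the accuracy to which Step 5 is run. Give each column the label $k$ minimizing $\mathrm{res}(\widetilde A_k,e_0)$, and impute it by $\widetilde A_k\widetilde A_{k,\Omega}^+x_\Omega$.

## 4 Assumptions and Theoretical Results

### 4.1 Assumptions

Fix an integer $\ell\ge1$ and a number $\Lambda\ge\max(K,r,\log d)$.

**(O1)** (Observation pattern) *The observed rows of each column form a uniformly random $m$-subset of $[d]$, independent of everything else, and $m\ge2\ell+2$.*

**(F1)** (Coefficients) *We have $\|g\|\le1$. For every $k$, every $b\in\mathbb R^r$ and every symmetric order-$\ell$ tensor $h$,*
$$\mathbb E\big(\mathbf 1\{z=k\}\langle b,g\rangle^2\langle h,g^{\otimes\ell}\rangle^2\big)\ge\|b\|^2\|h\|^2/\Lambda .$$

**(L1)** (Incoherence) *$\|A_k\|_{2,\infty}\le\Lambda$ for every $k$.*

**(L2)** (Separation) *$\sigma_{\min}[Q_1^{\otimes\ell},\dots,Q_K^{\otimes\ell}]\ge1/\Lambda$.*

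**(L3)** (General position) *For a uniform $r$-subset $\Psi$ of $[d]$, $\mathbb E\,\sigma_{\min}(A_{k,\Psi})^{-1/4}\le\Lambda$ for every $k$. For every $i\in[d]$ and $k\ne l$, if $\Omega$ is a uniform $(r+1)$-subset containing $i$, then*
$$\mathbb E\big\{\mathrm{dist}(x_\Omega,\mathcal U_{l,\Omega})^{-1/4}\mid z=k\big\}\le\Lambda .$$

Assumption (F1) says that no group is rare or concentrated near a hypersurface of low degree. No parametric form is imposed, and the law of $g$ is unknown to the procedure. Taking any unit $h$ gives
$$\mathbb E(\mathbf 1\{z=k\}gg')\succeq I/\Lambda. \tag{4.1}$$
Assumption (L2) allows $Kr$ to be far larger than $d$. Assumption (L3) is a quantitative form of the requirement that $r$ entries determine a point of a subspace, while one more entry rules out the other subspaces.

### 4.2 Consistency: subspaces and imputed values

The first result does not need $m$ to grow with $r$.

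**Theorem 1.** *Let (O1), (F1), (L1) and (L2) hold. Let $0<\delta\le1/2$ and $n\ge d\Lambda^C/\delta^2$. With probability at least $1-1/(2\Lambda)$, Steps 1 to 3 return exactly $K$ matrices. After relabelling, each $\mathcal U_k$ has a basis $A_k^*$ with*
$$\widehat A_k'A_k^*=\widehat A_k'\widehat A_k=dI,\qquad \|\widehat A_k-A_k^*\|_{2,\infty}\le\delta .$$

**Theorem 2.** *Let (O1), (F1) and (L1) to (L3) hold, with $m\ge r+1$ and $N\ge d\Lambda^C$. With probability at least $1-1/\Lambda$, the following holds for every $\varepsilon\in(0,1)$. The procedure labels all $N$ columns correctly, up to a permutation of $[K]$, and recovers every entry to within $\varepsilon$. Its running time is polynomial in $N$ and $\log(1/\varepsilon)$.*

The number of columns does not depend on $\varepsilon$, so the observed entries determine the output exactly in the limit.

In the *fully random model*, the subspaces are independent and uniformly distributed, $z$ is uniform on $[K]$, and $g$ is uniform on the unit sphere.

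**Corollary 1.** *(Theorem 2 for random subspaces.) Fix $\alpha\in(0,1/2]$ and $\beta>0$. There are constants $m_0$ and $C$, depending only on $\alpha$ and $\beta$, with the following property. In the fully random model, suppose that $r\le d^{1-\alpha}$, $K\le d^\beta$, and*
$$m\ge\max(r+1,m_0),\qquad N\ge d^{1+C/r}(Kr\log d)^C .$$
*Then the conclusion of Theorem 2 holds with probability at least $1-C/\log d$.*

For $r\ge m_0-1$, the requirement on $m$ cannot be lowered. With $r$ entries, a column fits every one of the subspaces, so it cannot be completed even if they are known.

For $r\ge\log d$, the requirement on $N$ is $d(Kr)^{O(1)}$, and the factor $d$ is necessary. Each row must be observed in at least $r$ columns of each group, since otherwise that row of $A_k$ can be changed without changing the data. Hence $Nm\ge Krd$.

Compared with Eriksson et al. (2012), the number of columns drops from super-polynomial to nearly linear in $d$, and the factor $\log^2d$ in $m$ disappears. Compared with Pimentel-Alarcón and Nowak (2016), the procedure is efficient, at the price of larger powers of $K$ and $r$.

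**Remark 1.** We have not optimized $C$, which is large. The best powers of $K$ and $r$ achievable in polynomial time remain unknown. For $r<m_0-1$, we use a constant number of entries beyond the minimum.

### 4.3 *How the assumptions can be implied

**Proposition 1.**

1. *Let $\theta=\max_{k\ne l}\|Q_k'Q_l\|$. The square of the singular value in (L2) is at least $1-K\theta^\ell$. If $\ell=K-1$, it is also at least $(1-\theta^2)^\ell/K$.*
2. *In the setting of Corollary 1, let $\ell=\lceil3(\beta+1)/\alpha\rceil$. With probability at least $1-C/\log d$, (F1) and (L1) to (L3) hold with $\Lambda=d^{1/r}(Kr\log d)^C$, where $C$ depends only on $\alpha$ and $\beta$.*

Thus (L2) covers many nearly orthogonal subspaces, and also any fixed number of subspaces that meet only at zero. Corollary 1 follows from result 2 and Theorem 2, with $m_0=2\ell+2$.

## Appendix: Proofs of the Theorems and the Proposition

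We use the following standard facts. The first two are from Tropp (2012).

- **Bernstein.** For independent centered symmetric $p\times p$ matrices with $\|Z_t\|\le b$ and $\|\sum\mathbb EZ_t^2\|\le v$, we have $\mathbb P(\|\sum Z_t\|\ge u)\le2p\exp\{-u^2/(2v+2bu/3)\}$.
- **Chernoff.** For independent $p\times p$ matrices with $0\preceq Z_t\preceq I$ and $\sum\mathbb EZ_t\succeq\mu I$, we have $\sum Z_t\succeq(\mu/2)I$ with probability at least $1-pe^{-\mu/8}$.
- **Lipschitz functions.** A Lipschitz function of symmetric matrices keeps its Lipschitz constant in the Frobenius norm.
- **Projections.** If $A$ and $B$ have the same size and full column rank, then
$$\|AA^+-BB^+\|\le\|A-B\|/\sigma_{\min}(A). \tag{A.1}$$

Since $\Lambda\ge\max(2,\log d)$, constants and logarithms of $d$ can be absorbed into $\Lambda^{O(1)}$. Note also that $|x_i|\le\Lambda$ and $D\le\Lambda^2$.

We prove three lemmas before Theorem 1, all under its assumptions. Write $B_k=LQ_k$, so that $y=B_zg$.

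**Lemma 1.** *There is $\tau=\Lambda^{O(1)}$ such that, with probability at least $1-1/(10\Lambda)$, every $B_k$ has singular values in $[1/2,1]$, and*
$$\sigma_{\min}[B_1^{\otimes\ell},\dots,B_K^{\otimes\ell}]\ge\frac1{2\Lambda},\qquad \sigma_{\min}[B_k,B_l]\ge\frac1{3\ell\Lambda}\quad(k\ne l).$$
*The last bound also holds for $[Q_k,Q_l]$.*

***Proof of Lemma 1.*** Let $S=\mathbb E(xx')/d$. For $\Omega=\{i,j\}$, the matrix $Z=x^{[2]}/d$ is supported on $\Omega\times\Omega$ and has norm at most $d\Lambda^2$. Each row belongs to $\Omega$ with probability $2/d$, so $\mathbb EZ^2\preceq2d\Lambda^4I$. For $\epsilon\le1$, Bernstein's inequality gives $\|\widehat S-S\|\le\epsilon$ with the required probability once $n\ge Cd\Lambda^5/\epsilon^2$.

Since $S$ has rank at most $D$, the remaining eigenvalues of $\widehat S$ are at most $\epsilon$. Hence $(I-VV')S(I-VV')\preceq2\epsilon I$. By (4.1), $S\succeq P_k/\Lambda$, and so $\|(I-VV')Q_k\|^2\le2\epsilon\Lambda$.

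At most $Dd/\tau^2$ rows are set to zero in Step 1. By (L1), the restriction of $Q_k$ to those rows has norm at most $\Lambda\sqrt D/\tau$. Therefore
$$\|VB_k-Q_k\|\le\sqrt{2\epsilon\Lambda}+\Lambda\sqrt D/\tau\le\frac1{2\ell\Lambda\sqrt K},$$
for suitable $1/\epsilon,\tau=\Lambda^{O(1)}$. Together with $\|L\|\le1$, this gives the bounds on the singular values of $B_k$. It also shows that replacing each $Q_k$ by $VB_k$ changes the matrix in (L2) by at most $1/(2\Lambda)$ in norm. Since $V$ is an isometry, the second claim follows.

Finally, if $\max(\|u\|,\|v\|)=1$, then
$$\frac1{2\Lambda}\le\|(B_ku)^{\otimes\ell}-(B_lv)^{\otimes\ell}\|\le\ell\,\|B_ku-B_lv\| .$$
This gives the last claim, and the same argument applies to $Q_k,Q_l$. $\square$

From here on we condition on a matrix $L$ satisfying Lemma 1.

**Lemma 2.** *Let $\epsilon\le1$ and $n\ge d\Lambda^C/\epsilon^2$. With probability at least $1-1/(10\Lambda)$, every entry of $\mathcal Y$ is estimated to within $\epsilon$. On this event,*
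$$\|\widehat M_0-M_0\|_F\le\Lambda^{O(1)}\epsilon,\quad \|\widehat M_a-M_a\|_F\le\Lambda^{O(1)}\|a\|^2\epsilon,\quad \|\widehat C_f-C_f\|_{2,\infty}\le\Lambda^{O(1)}\|f\|^2\epsilon$$
*for all $a$ and $f$.*

***Proof of Lemma 2.*** Put $s=2\ell+2$, and fix an entry of $\mathcal Y$ with first index $i$. One column contributes an unbiased estimate of it, which vanishes unless $i\in\Omega$. That event has probability $s/d$.

The estimate is a sum of at most $s^{s-1}$ terms. By (3.1) and the trimming in Step 1, each term is bounded by $d^s\Lambda(\tau\Lambda/d)^{s-1}$. So the estimate is bounded by $d\Lambda^{O(1)}$ and has variance at most $d\Lambda^{O(1)}$. Bernstein's inequality and a union bound over the $dD^{s-1}$ entries prove the first claim.

The rows of $L/\sqrt d$ have $\ell_1$ norm at most one. Multiplying the first mode by this matrix therefore does not increase the entrywise error. All other contractions are over indices in $[D]$, which gives the remaining bounds. $\square$

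**Lemma 3.** *Let $W=\omega(M_0)$ and $T=WM_aW$. There are matrices $O_1,\dots,O_K$, not depending on $a$, such that $[O_1,\dots,O_K]$ has $q$ orthonormal columns and the following hold.*

1. *$T=\sum_kO_kH_k(a)O_k'$ for symmetric matrices $H_k(a)$.*
2. *If $w$ is a unit vector in the range of $O_k$, then $C_{Ww}$ has column space $\mathcal U_k$, and its $r$-th singular value is at least $\sqrt d/(2\Lambda)$.*
3. *There is $\nu=\Lambda^{-O(1)}$ such that, with probability at least $1-1/(10\Lambda)$, we have $\|a\|\le\Lambda^{O(1)}$, all eigenvalues of all $H_k(a)$ are at least $\nu$, and eigenvalues from different $k$ differ by at least $\nu$.*

***Proof of Lemma 3.*** Regard $\gamma=g^{\otimes\ell}$ as a vector in the space of symmetric tensors, and let $V_k$ be the restriction of $B_k^{\otimes\ell}$ to that space. Define
$$\Sigma_k=\mathbb E(\mathbf 1\{z=k\}\|B_kg\|^2\gamma\gamma'),\qquad \Sigma_k(a)=\mathbb E(\mathbf 1\{z=k\}\langle B_k'a,g\rangle^2\gamma\gamma').$$
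By (F1) and Lemma 1,
$$I/(4\Lambda)\preceq\Sigma_k\preceq I,\qquad \Sigma_k(a)\succeq\|B_k'a\|^2I/\Lambda .$$

Put $Y=[V_1\Sigma_1^{1/2},\dots,V_K\Sigma_K^{1/2}]$. Then $M_0=YY'$ and $\sigma_{\min}(Y)^2\ge\lambda_*$. Hence $W=(M_0^+)^{1/2}$, and $WY$ has orthonormal columns. Call its blocks $O_k$. On the event $z=k$,
$$W\phi=O_k\Sigma_k^{-1/2}\gamma. \tag{A.2}$$
This proves result 1, with $H_k(a)=\Sigma_k^{-1/2}\Sigma_k(a)\Sigma_k^{-1/2}$.

For result 2, (A.2) shows that $\langle Ww,\phi\rangle=\mathbf 1\{z=k\}\langle h,\gamma\rangle$, where $h=\Sigma_k^{-1/2}O_k'w$ and $\|h\|\ge1$. Thus
$$C_{Ww}=A_k\,\mathbb E(\mathbf 1\{z=k\}\langle h,\gamma\rangle^2gg')\,B_k' .$$
The middle factor is at least $I/\Lambda$ by (F1), and result 2 follows.

For result 3, we have $H_k(a)\succeq\|B_k'a\|^2I/\Lambda$ and $\mathbb P(\|B_k'a\|<u)\le2u$. Also $\mathbb E\|a\|^2\le\Lambda^2$. These facts give the upper bound on $\|a\|$ and the lower bound on the eigenvalues, outside an event of probability $1/(20\Lambda)$.

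Now fix $k\ne l$ and one ordered eigenvalue of each of $H_k(a)$ and $H_l(a)$. Let $\rho(a)$ be the logarithm of their ratio. Put $\Gamma=([B_k,B_l]')^+[B_k,0]'$, so that
$$B_k'\Gamma=B_k',\qquad B_l'\Gamma=0,\qquad \|\Gamma\|_F\le3\ell\Lambda\sqrt r .$$
Each $H_k(a)$ is a homogeneous quadratic function of $B_k'a$. Therefore, for $u\ge0$,
$$\rho(a+u\Gamma a)=\rho(a)+2\log(1+u).$$
By Pinsker's inequality, the laws of $a$ and $a+u\Gamma a$ are within $Cu\|\Gamma\|_F$ in total variation.

Let $J$ be an integer and $\zeta\le1/(3J)$. Put $u_j=e^{3\zeta j/2}-1$ for $j\in[J]$, so that $u_j\le3\zeta J$. The events
$$\{|\rho(a+u_j\Gamma a)|\le\zeta\}=\{|\rho(a)+3\zeta j|\le\zeta\},\qquad j\in[J],$$
are disjoint. Each has probability at least $\mathbb P(|\rho(a)|\le\zeta)-C\zeta J\|\Gamma\|_F$. Hence
$$\mathbb P(|\rho(a)|\le\zeta)\le1/J+C\zeta J\|\Gamma\|_F .$$
Take $J=\lceil100\Lambda q^2\rceil$, and take $\zeta=\Lambda^{-O(1)}$ so that the right side is at most $2/J$. A union bound over at most $q^2$ pairs separates all these ratios from one. With the lower bound on the eigenvalues, this proves result 3. $\square$

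***Proof of Theorem 1.*** Work on the events of Lemmas 1 to 3, with $\epsilon=\delta\Lambda^{-C}$ for a large enough $C$. The function $\omega$ has Lipschitz constant $\lambda_*^{-3/2}$. So both $\|\widehat W-W\|$ and $\|\widehat W\widehat M_a\widehat W-T\|$ are at most some $\epsilon_1=\Lambda^{O(1)}\epsilon\le\nu/8$.

Let $j\le q$. By Weyl's inequality, the $j$-th eigenvalue $\widehat\lambda$ of $\widehat W\widehat M_a\widehat W$ is within $\epsilon_1$ of the $j$-th eigenvalue of $T$. The latter belongs to exactly one block $k$, and every block occurs for some $j$.

The corresponding eigenvector satisfies $\|(T-\widehat\lambda I)\widehat w\|\le\epsilon_1$. On the orthogonal complement of the range of $O_k$, every eigenvalue of $T$ is at least $\nu/2$ away from $\widehat\lambda$. Hence $\widehat w$ is within $4\epsilon_1/\nu$ of a unit vector $w$ in that range.

Put $f=Ww$. Then $\|f\|\le\Lambda^{O(1)}$ and $\|\widehat f-f\|\le\Lambda^{O(1)}\epsilon$. The entries of $\mathcal Y$ are bounded by $\Lambda$, so Lemma 2 gives
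$$\|\widehat C_{\widehat f}-C_f\|_{2,\infty}\le\Lambda^{O(1)}\epsilon .$$
By Lemma 3, the $r$ leading singular values of $\widehat C_{\widehat f}$ are then at least $\sqrt d/(4\Lambda)$. Let $\Delta$ be the diagonal matrix of these values, and let $Z$ hold the corresponding right singular vectors. The candidate is $\widehat A=\sqrt d\,\widehat C_{\widehat f}Z\Delta^{-1}$. The matrix $A^\circ=\sqrt d\,C_fZ\Delta^{-1}$ has columns in $\mathcal U_k$, and
$$\|\widehat A-A^\circ\|_{2,\infty}\le\epsilon_2=\Lambda^{O(1)}\epsilon .$$

It follows that $\|\widehat A'A^\circ/d-I\|\le\epsilon_2$ and $\|A^\circ\|\le2\sqrt d$. The second bound and (L1) give $\|A^\circ\|_{2,\infty}\le2\Lambda$. So $A^*=A^\circ(\widehat A'A^\circ/d)^{-1}$ is a basis of $\mathcal U_k$ with
$$\widehat A'A^*=dI,\qquad \|\widehat A-A^*\|_{2,\infty}\le5\Lambda\epsilon_2\le\delta .$$

By (A.1), the projection matrix of the candidate is within $\epsilon_2$ of $P_k$. By Lemma 1, $\|P_k-P_l\|\ge1/(3\ell\Lambda)$ for $k\ne l$. Hence exactly one candidate per subspace survives. $\square$

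Theorem 2 needs one further lemma. For $|\Omega|=r+1$, call a column *$k$-good* if $z=k$, $\sigma_{\min}(A_{k,\Omega})\ge\eta$, and $\mathrm{dist}(x_\Omega,\mathcal U_{l,\Omega})\ge\eta$ for all $l\ne k$.

**Lemma 4.** *Under the assumptions of Theorem 2, there are $\eta,c=\Lambda^{-O(1)}$ in $(0,1)$ such that the following holds with probability at least $1-1/(10\Lambda)$. Each row lies in at most $2n(r+1)/d$ of the sets $\Omega_t$ of the third batch. Moreover, for all $k$ and all $E\in\mathbb R^{d\times r}$,*
$$\frac dn\sum_{t\ k\text{-good}}\mathrm{dist}(E_{\Omega_t}g_t,\mathcal U_{k,\Omega_t})^2\ge\frac c2\|(I-P_k)E\|_F^2 . \tag{A.3}$$

***Proof of Lemma 4.*** The first claim follows from the scalar Chernoff bound. The left side of (A.3) is unchanged when $E$ is replaced by $(I-P_k)E$. So fix $E$ with $P_kE=0$ and $\|E\|_F^2=d$. We first bound the expectation of one summand.

Generate $\Omega$ as $\Psi\cup\{i\}$, where $\Psi$ is a uniform $r$-subset and $i$ is uniform outside it. Put $\eta_1=(4\Lambda)^{-4}$ and $b=2\Lambda\sqrt r/\eta_1$. Call $\Psi$ *regular* if $\sigma_{\min}(A_{k,\Psi})\ge\eta_1$ and $\|E_\Psi\|_F^2\le4r$. By (L3) and Markov's inequality, this has probability at least $1/2$.

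For regular $\Psi$, put $\Xi=E-A_kA_{k,\Psi}^{-1}E_\Psi$. This matrix vanishes on $\Psi$, and $\|\Xi\|_F^2\ge d$ because $P_kE=0$. Its $i$-th row $\xi_i$ satisfies $\|\xi_i\|\le\|E_i\|+b$. The normal vector of $\mathcal U_{k,\Omega}$ with $i$-th coordinate one has norm at most $1+\Lambda/\eta_1\le b$. Hence
$$\mathrm{dist}(E_\Omega g,\mathcal U_{k,\Omega})\ge|\langle\xi_i,g\rangle|/b .$$
Using (4.1) and averaging over $i\notin\Psi$,
$$\mathbb E\big(\mathbf 1\{z=k,\ \Psi\text{ regular}\}\langle\xi_i,g\rangle^2\big)\ge\frac1{2\Lambda}. \tag{A.4}$$

Take $\eta\le\eta_1$. On the event in (A.4), a column fails to be $k$-good only if it is within $\eta$ of some other $\mathcal U_{l,\Omega}$. Given $i$, this has probability at most $K\Lambda\eta^{1/4}$ by (L3). Since $i$ is marginally uniform, such columns contribute at most
$$K\Lambda\eta^{1/4}\,\mathbb E(\|E_i\|+b)^2\le2K\Lambda\eta^{1/4}(1+b^2)$$
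to (A.4). Choose $\eta=\Lambda^{-O(1)}$ so that this is at most $1/(4\Lambda)$. One summand then has expectation at least $c\|E\|_F^2/d$, where $c=1/(4\Lambda b^2)$.

Each summand is a positive semi-definite quadratic form in $E$, bounded by $\|E\|_F^2$. Apply the matrix Chernoff bound on $\{E:P_kE=0\}$. Then (A.3) fails for some $k$ with probability at most $Kdr\,e^{-nc/(8d)}$, which is small enough when $n\ge d\Lambda^C$. $\square$

***Proof of Theorem 2.*** Take $\eta$ and $c$ from Lemma 4. Choose $\delta=\Lambda^{-O(1)}$ so that $e=2\delta\sqrt{r+1}$ satisfies
$$160(r+1)e/\eta\le c/32 . \tag{A.5}$$
In particular $e\le\eta/16$. Work on the events of Theorem 1 and Lemma 4. Then $A_k^*=A_kR_k$, where $R_k$ has singular values in $[1/2,2]$. Every column can be written as $x=A_z^*h$ with $h=R_z^{-1}g$ and $\|h\|\le2$.

*Sorting.* Suppose $\|(A-A_l^*)_\Omega\|\le e'$. The definition of $\mathrm{res}$ and the triangle inequality give
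$$\mathrm{res}(A,e')\ge\mathrm{dist}(x_\Omega,\mathcal U_{l,\Omega})/\sqrt2,\qquad\text{and}\qquad \mathrm{res}(A,e')\le3e'\ \text{ if } z=l. \tag{A.6}$$
So the true label always passes the residual test in Step 4, and $\mathcal T_k$ contains only columns with $z=k$.

A $k$-good column fails the residual test for every $l\ne k$. It also has $\sigma_{\min}(\widehat A_{k,\Omega})\ge\eta/2-e\ge\eta/4$. Hence $\mathcal T_k$ contains all $k$-good columns.

*Contraction.* Fix $k$, let $A$ lie in the constraint set of (3.2), and put $E=A-A_k^*$. For $t\in\mathcal T_k$, both $A_{\Omega_t}$ and $A^*_{k,\Omega_t}$ have smallest singular value at least $\eta/8$, and $\|E_{\Omega_t}\|\le e$. Let $\Pi_t$ and $\Pi_t^*$ project onto the orthogonal complements of their column spaces.

Since $x_{t,\Omega_t}=A_{\Omega_t}h_t-E_{\Omega_t}h_t$, we have
$$x_{t,\Omega_t}-A_{\Omega_t}\widehat h_t=-\Pi_tE_{\Omega_t}h_t,\qquad \|\widehat h_t-h_t\|\le16e/\eta\le1 .$$
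By (A.1), $\|\Pi_t-\Pi_t^*\|\le8e/\eta$. Also $\widehat P_k(A_k^*-\widehat A_k)=0$ by Theorem 1. Thus $F(A)$ is close to
$$\mathcal H(E)=\widehat P_kE+\frac dn\sum_{t\in\mathcal T_k}\iota_t\big(\Pi_t^*E_{\Omega_t}h_th_t'\big).$$
Indeed, the $t$-th summands differ by at most $80(e/\eta)\|E_{\Omega_t}\|_F$ in Frobenius norm. Test the total difference against an arbitrary matrix, and use the Cauchy–Schwarz inequality with the row counts of Lemma 4. By (A.5), this gives
$$\|F(A)-\mathcal H(E)\|_F\le160(r+1)(e/\eta)\|E\|_F\le(c/32)\|E\|_F .$$

The linear map $\mathcal H$ is symmetric and does not depend on $A$. The row counts give $\|\mathcal H\|\le1+8(r+1)\le17r$. For a lower bound, apply (A.3) to $ER_k^{-1}$, and use $\|\widehat P_k-P_k\|\le\delta$ from (A.1). For every $E$,
$$\langle E,\mathcal H(E)\rangle\ge\|\widehat P_kE\|_F^2+\frac c8\|(I-P_k)E\|_F^2\ge\frac c{16}\|E\|_F^2 .$$

The constraint set is convex and contains $A_k^*$, so projecting onto it does not increase the error. Each iteration therefore multiplies $\|E\|_F$ by at most $1-c/(544r)$. For any $e_0\in(0,1)$, we reach $\|\widetilde A_k-A_k^*\|_F\le e_0$ after $\Lambda^{O(1)}\log(d/e_0)$ iterations.

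*Imputation.* Put $\eta_N=(10NK\Lambda^2)^{-4}$. By (L3), Markov's inequality and a union bound, with probability at least $1-1/(10\Lambda)$ all $N$ columns satisfy
$$\sigma_{\min}(A_{z,\Omega})\ge\eta_N,\qquad \mathrm{dist}(x_\Omega,\mathcal U_{l,\Omega})\ge\eta_N\quad(l\ne z).$$
Take $e_0=\varepsilon\eta_N/(26\Lambda)$. By (A.6), every label is correct.

Since $\sigma_{\min}(\widetilde A_{z,\Omega})\ge\eta_N/4$, the fitted coefficient vector is within $8e_0/\eta_N$ of $h$. The rows of $\widetilde A_z$ have norm at most $3\Lambda$. So each entry has error at most $24\Lambda e_0/\eta_N+2e_0\le\varepsilon$.

The failure probabilities sum to less than $1/\Lambda$, and none of the events depends on $\varepsilon$. All arrays have size polynomial in $N$, since $N\ge d\Lambda^C$. This gives the running time. $\square$

***Proof of Proposition 1.*** The Gram matrix of the matrix in (L2) has identity blocks on the diagonal. Its other blocks have norm at most $\theta^\ell$, which gives the first bound in result 1.

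For the second bound, consider $\sum_lQ_l^{\otimes\ell}u_l$ with $\sum_l\|u_l\|^2=1$, and pick $k$ with $\|u_k\|^2\ge1/K$. The contraction $\bigotimes_{l\ne k}(I-P_l)$ annihilates every term except the $k$-th. That term keeps squared norm at least $(1-\theta^2)^\ell/K$.

For result 2, constants may depend on $\alpha$ and $\beta$, and we may assume that $d$ is large.

*Assumption (F1).* Let $\chi\sim\mathcal N(0,I_r)$. Keeping only the Hermite component of top degree,
$$\mathbb E\langle b,\chi\rangle^2\langle h,\chi^{\otimes\ell}\rangle^2\ge(\ell+1)!\,\|\mathrm{Sym}(b\otimes h)\|^2\ge\ell!\,\|b\|^2\|h\|^2 .$$
We can write $\chi=\|\chi\|g$ with independent factors, and $\mathbb E\|\chi\|^{2\ell+2}\le(r+2\ell)^{\ell+1}$. So (F1) holds whenever $\Lambda\ge K(r+2\ell)^{\ell+1}$.

*Assumptions (L1) and (L2).* Write $A_k=G_k(G_k'G_k/d)^{-1/2}$, where the $G_k$ are independent standard Gaussian $d\times r$ matrices. The singular values of such a $p\times r$ matrix lie within $\sqrt r+u$ of $\sqrt p$, except with probability $2e^{-u^2/2}$ (Davidson and Szarek, 2001). Hence, with probability at least $1-C/d$, all singular values of all $G_k/\sqrt d$ lie in $[1/2,2]$, and
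$$\|G_k\|_{2,\infty}^2\le C(r+\log d),\qquad \|Q_k'G_l\|^2\le C(r+\log d)\quad(k\ne l).$$
This gives (L1) and $\theta\le d^{-\alpha/3}$. Then $K\theta^\ell\le1/d$, and (L2) follows from result 1.

*Assumption (L3).* For a square Gaussian matrix, $\mathbb P\{\sigma_{\min}(G_{k,\Psi})\le u\}\le C\sqrt r\,u$ (Edelman, 1988). Thus $\mathbb E\,\sigma_{\min}(G_{k,\Psi})^{-1/4}\le Cr$. Markov's inequality over the $G_k$ gives the first part of (L3), with bound $CKr\log d$, except with probability $1/\log d$.

For the second part, put $\rho=(dK\log d)^{-1/r}$. A Gaussian row has norm below $\rho$ with probability at most $\rho^r$. So all rows of all $G_l$ have norm at least $\rho$, except with probability $1/\log d$.

Fix $i$ and $k\ne l$. Condition on the $i$-th rows of $G_k$ and $G_l$, the latter having norm at least $\rho$. Write $\Omega=\Psi\cup\{i\}$, and let $v$ be a unit normal to the columns of $G_{l,\Omega}$. On the singular value event above, averaging over $g$ gives
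$$\mathbb E_g\,\mathrm{dist}(x_\Omega,\mathcal U_{l,\Omega})^{-1/4}\le Cr\,\kappa(\Psi),\qquad \kappa(\Psi)=\|G_{k,\Omega}'v\|^{-1/4}.$$

The equation $G_{l,\Omega}'v=0$ implies $|v_i|\rho\le\|G_{l,\Psi}\|\|v_\Psi\|$. Hence $1/\|v_\Psi\|\le1+\|G_{l,\Psi}\|/\rho$. Given $G_l$, each coordinate of $G_{k,\Omega}'v$ is Gaussian with standard deviation $\|v_\Psi\|$. Therefore
$$\mathbb E\kappa(\Psi)^2\le C\,\mathbb E\|v_\Psi\|^{-1/2}\le M^2,\qquad M^2=Cr/\rho .$$

The average of $\kappa(\Psi)$ over $\Psi$ is a U-statistic of order $r$ in the other $d-1$ rows of $[G_k,G_l]$. Its mean is at most $M$, and its variance is at most $rM^2/(d-1)$ (Hoeffding, 1948). By Chebyshev's inequality, it exceeds $M(1+K\sqrt{r\log d})$ with probability at most $1/\{(d-1)K^2\log d\}$. A union bound over $i$, $k$ and $l$ proves the second part of (L3), with the stated $\Lambda$. $\square$
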